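\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\ep{\varepsilon}
\newcommand\cE{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cD{\mathcal D}
\newcommand\MI{\mathsf{MI}}
\newcommand\sech{\operatorname{sech}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp tails for the ground state energy density of Hill's equation with Gaussian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the density of the lowest eigenvalue of $-d^2/dx^2+q$ on the circle, for stationary Gaussian $q$ no rougher than white noise. The right tail is found up to a factor $1+o(1)$ for all such $q$. The left tail is found to the same precision when the covariance has a scaling limit at the origin, from smooth potentials down to white noise. For an arbitrary continuous covariance, a variational formula gives the left tail up to a factor $\exp O(\log^2|\lambda|)$, and this error is optimal.
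\end{abstract}

\section{Introduction}

Let $q$ be a centered stationary Gaussian potential on $S^1=\mathbb R/\mathbb Z$ with covariance $K(x)=\sum_k\kappa_ke^{2\pi ikx}$. Our only standing assumption is that the $\kappa_k\ge0$ are bounded and not all zero, so $q$ may be a distribution. The ground state energy of $-d^2/dx^2+q$ is
\[
\Lambda_0(q)=\min_\rho\{I(\rho)+\ip q\rho\},\qquad I(\rho)=\int\bigl((\sqrt\rho)'\bigr)^2,
\]
where $\rho$ runs over probability densities. Let $f$ be the density of $\Lambda_0$.

For $q$ with continuous paths and $\kappa_0>0$, Ram\'{\i}rez and Rider \cite{RR} proved that $\lambda^{-2}\log f(\lambda)$ tends to $-1/(2\kappa_0)$ as $\lambda\to+\infty$, and to $-1/(2K(0))$ as $\lambda\to-\infty$. They left the higher order terms open. They also asked what happens when $\kappa_0=0$, and how rough $q$ must be for the left tail to stop being Gaussian. We take up all three problems, starting on the right.

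\begin{theorem}\label{right}
If $\kappa_0>0$, then as $\lambda\to+\infty$,
\[
f(\lambda)\sim\frac{e^{-\lambda^2/2\kappa_0}}{\sqrt{2\pi\kappa_0}}\prod_{k\ge1}\Bigl(1+\frac{\lambda\kappa_k}{2\pi^2k^2\kappa_0}\Bigr)^{-1}.
\]
If $\kappa_0=0$, then $\Lambda_0<0$ almost surely and $f(-\ep)\sim f_0(\ep)$ as $\ep\downarrow0$. Here $f_0$ is the density of $\sum_{k\ge1}\kappa_kT_k/(2\pi^2k^2)$, with $T_k$ independent exponential variables of mean one.
\end{theorem}

For the left tail, put $|\nu|_K^2=\operatorname{Var}\ip q\nu=\sum\kappa_k|\hat\nu(k)|^2$ and
\begin{equation}\label{r}
r(t)=\min_\rho\frac{t+I(\rho)}{|\rho|_K},\qquad t>0.
\end{equation}
Write $\rho_t$ for a minimizer.

\begin{theorem}\label{left}
As $t\to\infty$, $\log f(-t)\sim-r(t)^2/2$. If $K$ is continuous, then for large $t$,
\begin{equation}\label{logsq}
\frac1{\sqrt{2\pi K(0)}}\le f(-t)\,e^{r(t)^2/2}\le e^{C\log^2t}.
\end{equation}
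Both bounds are sharp. The lower one is an equality for constant $K$. There is also a $q$ with continuous paths and $\kappa_0>0$ for which the middle term exceeds $e^{c\log^2t}$ along a sequence $t\to\infty$.
\end{theorem}

Thus a prefactor of polynomial size requires some regularity. Say that $K$ has \emph{index} $\alpha\in(-1,2]$ if it is integrable and continuous off the origin, $K(x)<K(0+)\le\infty$ for $x\ne0$, and for some function $a>0$,
\begin{equation}\label{erv}
\lim_{\ell\downarrow0}\frac{K(\ell)-K(\ell y)}{a(\ell)}=W(y):=\frac{|y|^\alpha-1}{\alpha},\qquad y\neq0.
\end{equation}
For $\alpha=0$ read $W(y)=\log|y|$. White noise is assigned index $-1$, with $a(\ell)=1/\ell$ and $W=-\delta_0$.

\begin{theorem}\label{exact}
If $K$ has index $\alpha\in[-1,2]$, then $\rho_t$ is unique up to rotation for large $t$, and
\begin{equation}\label{main}
f(-t)\sim\frac{r(t)\,|\rho_t'|_K}{2\pi\sqrt{\cD_\alpha}\,|\rho_t|_K^2}\;e^{-r(t)^2/2},\qquad t\to\infty.
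\end{equation}
The constant $\cD_\alpha\in(0,1]$ is the determinant (\ref{det}). It depends only on $\alpha$.
\end{theorem}

\noindent{\em Remark 1.} If $K(0)-K(x)\sim b|x|^\alpha$ with $0<\alpha\le2$, the prefactor in (\ref{main}) is asymptotic to
\[
C_\alpha\frac{\sqrt t}{K(0)}\Bigl(\frac{\alpha bt}{K(0)}\Bigr)^{2/(2+\alpha)},\qquad C_2=\frac1{2\pi}.
\]
For the periodic Ornstein--Uhlenbeck process this is a multiple of $t^{7/6}$.

\bigskip
\noindent{\em Remark 2.} Since $r(t)^2/t^2\to1/\sum\kappa_k$, the left tail is Gaussian exactly when $K$ is continuous. Path continuity plays no role. If $K$ is $\log(1/|x|)$ plus a continuous function, then $r^2/2\sim t^2/\log t$. If $K\sim b|x|^\alpha$ with $-1<\alpha<0$, then $r^2$ and the prefactor are asymptotic to multiples of $t^{2+\alpha/2}$ and $t^{(3+\alpha)/2}$.

\bigskip
\noindent{\em Remark 3.} For white noise, Theorem \ref{right} recovers the right tail of Cambronero, Rider and Ram\'{\i}rez \cite{CRR}, while (\ref{main}) becomes
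\begin{equation}\label{wn}
f(-t)\sim\frac{4t}{\pi}e^{-\frac83t^{3/2}}.
\end{equation}
Their left tail, as recorded in \cite{RR}, has an extra factor $\frac13e^{-\sqrt t/2}$. That cannot be correct: the single trial density proportional to $\sech^2(\sqrt t\,x)$ already gives $P(\Lambda_0<-t)\ge ct^{-3/4}e^{-\frac83t^{3/2}}$.

\bigskip

Problem (\ref{r}) is the optimal fluctuation principle of the physics literature \cite{LGP}. Most rigorous results on it identify only the leading term of a logarithm. See \cite{P} for the density of states with continuous covariance, \cite{Ma} for Riesz covariances, and \cite{HL} for eigenvalues with white noise. Recently Kim, Kim and Yi \cite{KKY} found the exact tail of the distribution function for white noise on a growing Dirichlet interval. Their rate per unit length, $\pi^{-1}\sqrt t\,e^{-\frac83t^{3/2}}$, agrees with (\ref{wn}). Both \cite{CRR} and \cite{KKY} rely on the Markov structure of the Riccati transform, which general $K$ lacks.

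Here the Riccati map is used only for the right tail, following \cite{CM,RR}. The upper bound in (\ref{logsq}) comes from showing that a nearly optimal ground state can be described with $O(\log^2t)$ bits. This is in the spirit of Eldan's mean-field estimates \cite{El} and of the mutual information bounds in \cite{XR}.

Theorem \ref{exact} is proved by Laplace's method, with rotations removed by a device of Dieker and Yakir \cite{DY}. It needs uniqueness and nondegeneracy for a Hartree problem on the line. For $-1<\alpha<0$ these are contained in work of Fan, Li and Zhang \cite{FLZ}, and uniqueness for $\alpha=1$ is in \cite{CS}. We obtain the whole range from convexity in a mass coordinate. A related coordinate is used for aggregation equations in \cite{DYY}.

Section 2 relates the density to the distribution function. Sections 3, 4 and 5 prove the three theorems in turn. Constants $c,C>0$ may depend on $K$ and change from line to line.

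\section{A formula for the density}

Write $q=q_0+w'$, where $q_0=\int q$ and $w\in L^2$ has mean zero. Every density satisfies
\begin{equation}\label{basic}
\|\rho'\|_1\le2\sqrt I,\qquad\|\rho\|_\infty\le1+2\sqrt I,\qquad|\ip{w'}\rho|\le2\|w\|_2(\|\rho\|_\infty I)^{1/2}.
\end{equation}
So $\Lambda_0$ is finite, continuous and concave in $(q_0,w)$, and the minimum in (\ref{r}) is attained. Let $\mathcal N$ and $\varphi$ be the standard normal distribution function and density, and set $G(t)=\mathcal N^{-1}(P(\Lambda_0\ge-t))$.

Ehrhard's inequality \cite{Eh} says that $\mathcal N^{-1}\circ P$ is concave under Minkowski combinations of convex sets. Hence $G$, which is finite for $t>0$, is concave, and
\begin{equation}\label{dens}
f(-t)=G'(t)\varphi(G(t)).
\end{equation}
We fix the version of $f$ by using the right derivative. Let $\sigma^2=\sum\kappa_k\le\infty$.

\begin{lemma}\label{G}
We have $G\le r$. As $t\to\infty$, $G\sim r$, $G'\downarrow1/\sigma$ and $G'(t)\ge ct^{-1/2}$.
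\end{lemma}

\begin{proof}
The event $\Lambda_0<-t$ says that the Gaussian process $-\ip q\rho/(t+I(\rho))$ exceeds one somewhere. Its largest variance is $r^{-2}$, so $G\le r$. By (\ref{basic}),
\begin{equation}\label{mean}
E\sup_\rho\frac{|\ip q\rho|}{t+I(\rho)}\le Ct^{-1/4}.
\end{equation}
Gaussian isoperimetry then gives $G\ge(1-Ct^{-1/4})r$. Since $\sup_\rho|\rho|_K=\sigma$, we have $r/t\to1/\sigma$, and concavity gives the limit of $G'$. Finally, $|\rho|_K^2\le C\|\rho\|_\infty$ implies $r\ge ct^{3/4}$, so $G'(t)\ge(G(t^2)-G(t))/t^2\ge ct^{-1/2}$.
\end{proof}

With (\ref{dens}), this proves the first assertion of Theorem \ref{left} and the lower bound in (\ref{logsq}).

We will also need a version of Vitale's inequality \cite{V}. For a separable centered Gaussian process $X_s$ and constants $m_s$,
\begin{equation}\label{vitale}
\log E\exp\sup_s(X_s+m_s)\le E\sup_s\bigl(X_s+m_s+\tfrac12EX_s^2\bigr).
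\end{equation}
To see it, apply the inequality $\log Ee^{F(g)}\le E\sup_h[F(g+h)-|h|^2/2]$ for a standard Gaussian vector $g$ \cite{BG} to a maximum of affine functions.

\section{The right tail}

Set $\Phi=-\Lambda_0(w')$ and $S=\|w\|_2^2$. We may assume $K$ is not constant. Then $S$ has density $f_0$, and for $b\ge1$,
\[
Z(b):=Ee^{-bS}=\prod_{k\ge1}\Bigl(1+\frac{b\kappa_k}{2\pi^2k^2}\Bigr)^{-1}\ge e^{-C\sqrt b}.
\]

\begin{lemma}\label{close}
Fix $\delta>0$ and let $\mathcal B=\{b|\Phi-S|>\delta\}$. As $b\to\infty$,
\[
E[e^{-bS}+e^{-b\Phi};\mathcal B]=O(b^{-2})Z(b).
\]
\end{lemma}

\begin{proof}
By (\ref{basic}), $\Phi\le C(S+S^2)$. So for a large constant $A$, the complement of $\Omega=\{\Phi\le Ab^{-1/2}\}$ contributes at most $e^{-\sqrt b}Z(b)$.

Let $p=\psi'/\psi$, with $\psi>0$ the ground state. Riccati's equation $w'=p'+p^2-\Phi$ gives $\Phi=\|p\|_2^2$ and $w=p+\eta$. Here $\eta$ is the mean-zero primitive of $p^2-\Phi$, so $\|\eta\|_\infty\le\Phi$. Let $\phi$ and $\zeta$ be the mean-zero primitives of $w$ and $w^2-S$. Then
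\begin{equation}\label{SPhi}
S-\Phi=-2\ip\phi{p^2}-\|\eta\|_2^2\le2\|\phi\|_\infty\Phi.
\end{equation}
On $\Omega$ we have $\|p^2-w^2\|_1\le Cb^{-3/4}$, and therefore
\begin{equation}\label{SPhi2}
|S-\Phi|\le2|\ip\phi{w^2}|+2\|\zeta\|_2^2+Cb^{-3/4}\|\phi\|_\infty+Cb^{-3/2}.
\end{equation}

Under $P_b=e^{-bS}P/Z(b)$, the $\hat w(k)$, $k\ge1$, are independent Gaussians with variances $v_k\le C\min(b^{-1},k^{-2})$. By comparison with the Brownian bridge, $\sqrt b\|\phi\|_\infty$ has uniformly Gaussian tails. For $k\ne0$ we also have $E_b|\widehat{w^2}(k)|^2\le C\sum v_j^2\le Cb^{-3/2}$.

Moments of Gaussian polynomials of fixed degree are comparable. So the right side of (\ref{SPhi2}) is $O(b^{-5/4}\log b)$ in every $L^m(P_b)$, and $P_b(\mathcal B\cap\Omega)=O(b^{-4})$. On $\Omega$, (\ref{SPhi}) gives $e^{-b\Phi}\le e^{-bS}e^{2A\sqrt b\|\phi\|_\infty}$. The Cauchy--Schwarz inequality finishes the proof.
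\end{proof}

\subsection*{Proof of Theorem \ref{right}}

For $\kappa_0>0$, integrating out $q_0$ gives the formula of \cite{RR}:
\[
f(\lambda)=\frac{e^{-\lambda^2/2\kappa_0}}{\sqrt{2\pi\kappa_0}}\,Ee^{-b\Phi-\Phi^2/2\kappa_0},\qquad b=\lambda/\kappa_0.
\]
Since $\Phi\to0$ uniformly on $\Omega$, Lemma \ref{close} shows that the expectation is asymptotic to $Z(b)$.

For $\kappa_0=0$ we have $\Lambda_0=-\Phi$, and $\Phi=0$ forces $w=0$. Let $F$ and $F_0$ be the distribution functions of $\Phi$ and $S$. Both are log-concave, as is $f_0$.

Choose $b=b(\ep)=f_0(\ep)/F_0(\ep)$, which increases to infinity as $\ep\downarrow0$. Since $f_0'/f_0$ is bounded below near zero, $0\le(1/b)'\le2$ there. Hence, uniformly for $|x|\le1/4$,
\begin{equation}\label{F0}
\log F_0(\ep+x/b)-\log F_0(\ep)=x+O(x^2).
\end{equation}
The function $e^{-by}F_0(y)$ is largest at $y=\ep$. So $Z(b)\le be^{-b\ep}F_0(\ep)+e^{-b}$, which gives $e^{b\ep}Z(b)\le2bF_0(\ep)$. By Lemma \ref{close}, the event $\mathcal B\cap\{\min(S,\Phi)\le\ep\}$ has probability $o(F_0(\ep))$. Up to this error, $F(\ep)$ lies between $F_0(\ep-\delta/b)$ and $F_0(\ep+\delta/b)$. Thus $F\sim F_0$.

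It follows that (\ref{F0}) holds for $F$ with an extra $o(1)$. Concavity of $\log F$ now gives $F'/F\sim b$, that is, $f(-\ep)\sim f_0(\ep)$. \qed

\section{The left tail for continuous covariance}

Here $\sigma^2=K(0)<\infty$ and $r=r(t)\sim t/\sigma$. By definition,
\begin{equation}\label{Psi}
\Psi(\rho):=t+I(\rho)-r|\rho|_K\ge0\quad\text{for every density }\rho.
\end{equation}
Truncating the Fourier series of $q$ preserves (\ref{mean}) and (\ref{Psi}), with the same $r$. Our constants will not depend on the truncation. By Fatou's lemma we may therefore assume $q(x)=-\ip g{\phi(x)}$, where $g$ is a finite-dimensional standard Gaussian vector, $\phi$ is smooth and $|\phi|\le\sigma$.

Put $m=m_\rho=\int\phi\rho$, so that $|m|=|\rho|_K$. For a vector $y$, let $\hat y=y/|y|$, or any unit vector if $y=0$. Let $y^\perp$ be the part of $y$ orthogonal to $m$. We will use
\begin{equation}\label{angle}
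|y^\perp|^2\le2|y|\,(|y|-\ip y{\hat m}),\qquad|\hat y-\hat m|\le2|y-m|/|m|.
\end{equation}

\subsection*{Proof of the upper bound}

The first step shows that when $\Psi(\rho)$ is small, the direction of $m_\rho$ can be read from a short diffusion path.

\begin{lemma}\label{var}
Let $\rho>0$ be smooth with $I(\rho)\le t$ and $m\ne0$. Let $X$ be the stationary diffusion with generator $\partial^2+(\log\rho)'\partial$, and $z=u^{-1}\int_0^u\phi(X_s)\,ds$. Then
\[
E|z^\perp|^2\le\frac Ct\Bigl(\Psi(\rho)+\frac{\log t}u\Bigr).
\]
\end{lemma}

\begin{proof}
Let $p_s$ be the density of $X_s$ given $X_0$. Set
\[
H(s)=E\int p_s\log\frac{p_s}\rho,\qquad J(s)=-H'(s)=E\int p_s\Bigl(\bigl(\log\tfrac{p_s}\rho\bigr)'\Bigr)^2.
\]
Since $Ep_s=\rho$, we have $EI(p_s)=I(\rho)+J(s)/4$. Applying (\ref{Psi}) to $p_s$ gives $r(E|m_{p_s}|-|m|)\le\Psi(\rho)+J(s)/4$. By reversibility and (\ref{angle}),
\[
\gamma(s):=E\ip{\phi^\perp(X_0)}{\phi^\perp(X_{2s})}=E|m_{p_s}^\perp|^2\le\frac{2\sigma}r\Bigl(\Psi(\rho)+\frac{J(s)}4\Bigr).
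\]
By Girsanov's formula, the mean entropy of $p_s$ relative to the heat kernel is at most $sI(\rho)$. The heat kernel is at most $1+s^{-1/2}$. Thus $\int_{1/t}^\infty J\le H(1/t)\le C\log t$. Now use $E|z^\perp|^2\le\frac4u\int_0^{u/2}\gamma$, with the bound $\gamma\le\sigma^2$ for $s\le1/t$.
\end{proof}

Next let $\rho$ be the squared ground state of $q$. With $\ep=10^{-4}$, define
\[
\mathcal A=\{\Lambda_0<-t,\ |m|\ge(1-\ep)\sigma,\ I(\rho)\le t\}.
\]
A density violating either of the last two conditions has $|m|/(t+I)\le(1-\ep)\sigma/t$. By (\ref{mean}) and Gaussian concentration, the rest of $\{\Lambda_0<-t\}$ has probability at most $e^{-r^2/2}$ for large $t$.

For the remainder of this proof we condition on $\mathcal A$. Let $\delta=E\Psi(\rho)+t^{-1}\log t\le3t$, and write $\MI$ for mutual information.

\begin{lemma}\label{code}
On an enlarged probability space there is a vector $y$ with
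\[
|y|\le4\sigma,\quad E[y|g]=m,\quad E|y-m|^2\le C\delta/t,\quad\MI(g;y)\le C\log^2t.
\]
\end{lemma}

\begin{proof}
Let $u_j=2^j/t$, and stop at the first $j=j_*$ with $u_j\ge\delta^{-1}\log t$. Then $j_*\le C\log t$, and $u_j\le2\delta^{-1}\log t\le2t$ for $j\le j_*$.

Start from $y_0=0$. At step $j$, given $g$, run a fresh copy $X^j$ of the diffusion for time $u_j$, and let $z_j$ be its time average as in Lemma \ref{var}. Round $\ip{z_j-m}{\hat m}$ at random, without bias, to a neighboring point $\xi_j$ of $t^{-1}\mathbb Z$. Set $y_j=z_j-\xi_j\hat y_{j-1}$. Then $E[y_j|g]=m$, $|y_j|\le4\sigma$, and
\[
y_j-m=z_j^\perp+\ip{z_j-m}{\hat m}(\hat m-\hat y_{j-1})+O(1/t).
\]
Given $g$, the scalar $\ip{z_j-m}{\hat m}$ is independent of $y_{j-1}$ and has variance at most $\sigma^2-|m|^2\le2\ep\sigma^2$. By Lemma \ref{var} and (\ref{angle}), $d_j=E|y_j-m|^2$ satisfies
\[
d_j\le\frac{C\log t}{tu_j}+\frac{d_{j-1}}4,\qquad\text{and so}\qquad d_j\le\frac{C'\log t}{tu_j}.
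\]

Let $\tilde\rho$ be the squared ground state of the potential $-r\ip{\hat y_{j-1}}\phi$. Its energy $\tilde\Lambda$ is at least $-t$, by (\ref{Psi}). The information $\MI(g;X^j|y_{j-1})$ is at most the mean entropy of the $\rho$-diffusion relative to the $\tilde\rho$-diffusion started uniformly. By Girsanov's formula and the ground state representation, that entropy is
\begin{align*}
\int\rho\log\rho+\frac{u_j}4\int\rho\Bigl(\bigl(\log\tfrac\rho{\tilde\rho}\bigr)'\Bigr)^2
&=\int\rho\log\rho+u_j\bigl(I(\rho)-r\ip{\hat y_{j-1}}m-\tilde\Lambda\bigr)\\
&\le\log t+u_j\Bigl(\Psi(\rho)+\frac{r|m|}2|\hat m-\hat y_{j-1}|^2\Bigr).
\end{align*}
Its mean is at most $C\log t$, and so is the entropy of $\xi_j$. By the chain rule, $\MI(g;y_j)\le\MI(g;y_{j-1})+C\log t$. Take $y=y_{j_*}$.
\end{proof}

Suppose that $P(\mathcal A)\ge e^{-r_1^2/2}$, where $r_1=r-At^{-1}\log^2t$ for a constant $A$. Replace $y$ by the average of $n$ copies that are independent given $g$. Using $|y|\le(|y|^2+|m|^2)/2|m|$, we get
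\[
E|y|\le E|m|+\frac{C\delta}{nt},\qquad\MI(g;y)\le Cn\log^2t.
\]
Let $U=r_1(\ip g{\hat y}-r_1)_+$. Under the product of the laws of $g$ and $y$, the mean of $e^U$ is at most $1+e^{-r_1^2/2}/P(\mathcal A)\le2$. The entropy inequality then gives $EU\le\MI(g;y)+\log2$. Since $\ip gm\ge t+I(\rho)$ on $\mathcal A$,
\[
rE|m|+E\Psi\le E\ip gm=E\ip gy\le r_1E|y|+\frac{4\sigma}{r_1}EU\le r_1E|m|+\frac{C\delta}n+\frac{Cn\log^2t}t.
\]
Fix $n\ge C$. The terms in $E\Psi$ can then be dropped, leaving $r-r_1\le C't^{-1}\log^2t$. This is false if $A>C'$. Hence $P(\Lambda_0<-t)\le e^{-r^2/2+C\log^2t}$.

Return to the untruncated $q$. By (\ref{dens}) and Lemma \ref{G},
\begin{equation}\label{fP}
f(-t)\sim t\sigma^{-2}P(\Lambda_0<-t),
\end{equation}
and the upper bound in (\ref{logsq}) follows. \qed

\subsection*{Optimality of the error}

We will make about $\log t$ Fourier modes nearly critical at once. The next inequality ensures that doing so barely changes $r$.

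\begin{lemma}\label{lac}
There is an integer $R$ such that $2\pi^2\sum_{j\ge0}R^{2j}|\hat\rho(R^j)|^2\le I(\rho)$ for every density $\rho$.
\end{lemma}

\begin{proof}
We may take $\rho$ smooth and positive. Let $\bar\rho$ be the average of its rotations by multiples of $1/R$. Put $d(\rho)=\min(1,\|\rho-1\|_\infty)$, $\bar d=d(\bar\rho)$, $b=|\hat\rho(1)|$ and $\Delta=I(\rho)-I(\bar\rho)\ge0$. We claim that, with constants independent of $R\ge3$,
\begin{equation}\label{step}
\Delta-2\pi^2b^2\ge c\,d(\rho)^4-C\bar d^4.
\end{equation}
Apply this to the successive averages of $\rho$, each rescaled to period one. Multiplying by $R^{2j}$ and summing proves the lemma once $cR^2\ge C$.

Only small $\bar d$ needs an argument. With $u=\sqrt{\rho/\bar\rho}$ we have $\Delta=\int\bar\rho\,u'^2$. Rotate so that $\hat\rho(1)=b$. Then $\Delta-4\pi^2b^2\ge\mu(\bar\rho,b)$, where
\[
\mu(\omega,b)=\min\Bigl\{\int\omega\,(v'^2-4\pi^2b\cos(2\pi x)v^2):\int\omega v^2=1\Bigr\}.
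\]
Write $\mu(1,b)=-4\pi^2\theta$ for $0<b\le1$. The minimizer has Fourier coefficients $c_k=c_{-k}>0$ with $(k^2+\theta)c_k=\frac b2(c_{k-1}+c_{k+1})$. This gives $c_3\le c_2\le bc_1/7$, and then $\theta(1+\theta-b^2/14)\le b^2/2$. Hence $\mu(1,b)\ge-2\pi^2b^2+cb^4$.

The simple eigenvalue $\mu$ is analytic in $(\omega,b)$ for $\|\omega-1\|_\infty$ small and $0\le b\le1$. Expand $\mu(\bar\rho,b)-\mu(1,b)$ in $b$. The terms of order zero and one vanish. In the coefficient of $b^2$, the part linear in $\bar\rho-1$ is its integral against a trigonometric polynomial of degree two. This vanishes because $R\ge3$. The difference is therefore $O(b^2\bar d^2+b^3\bar d)$, and $\Delta-2\pi^2b^2\ge cb^4-C\bar d^4$.

Treating the case $\Delta\ge4\pi^2b^2$ separately, we may replace $b^4$ here by $\min(\Delta,1)^2$. Since $u$ takes the value one, $d(\rho)\le C(\bar d+\min(\Delta,1)^{1/2})$. This proves (\ref{step}).
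\end{proof}

Start from a trigonometric polynomial covariance with $\kappa_0=1$ and variance $\sigma_0^2$. Let $\gamma=1/100$ and take $t$ large. At each $k=R^j\in[t^{1/3},t^{2/5}]$, add the new modes
\[
\kappa_{\pm k}=2\pi^2k^2(1-t^{-\gamma})\sigma_0^2/t.
\]
By Lemma \ref{lac}, they add at most $2(1-t^{-\gamma})\sigma_0^2I(\rho)/t$ to $|\rho|_K^2$. So $|\rho|_K\le\sigma_0(1+(1-t^{-\gamma})I(\rho)/t)$. A bump of width $t^{-1/4}$ shows that $\sigma_0r\le t+C\sqrt t$. Together these give $I(\rho_t)\le Ct^{1/2+\gamma}$. With $m=m_{\rho_t}$, and a subscript marking the new coordinates, it follows that
\[
|\hat\rho_t(k)|\le Ct^{1/4+\gamma/2}/|k|,\qquad|m_{\rm new}|\le Ct^{-1/4+\gamma/2}.
\]

For a real vector $a$ indexed by the new $k$, with $|a|\le t^{\gamma/2}$, let
\[
h=\sum_k\frac{a_k\cos2\pi kx}{2\pi k\sqrt t}-\text{const},\qquad\rho^a=\rho_t(1+h),\qquad v=m_{\rho^a}-m,
\]
the constant being chosen so that $\int\rho_th=0$. Then $\|h\|_\infty+|v|\le C|a|t^{-5/6}$. The bound on $\hat\rho_t$ shows that, up to factors $1+O(t^{-\gamma})$,
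\[
\tfrac12\bigl(I(\rho^a)+I(\rho^{-a})\bigr)-I(\rho_t)=\frac14\int\frac{\rho_th'^2}{1-h^2}=\frac{|a|^2}{8t},\qquad|v_{\rm new}|=\frac{\sigma_0|a|}{2t}.
\]
Since $|v||m_{\rm new}|\le C|a|t^{-1-\gamma}$, we also have $|v^\perp|\ge(1-Ct^{-\gamma})\sigma_0|a|/2t$. By (\ref{angle}),
\[
\tfrac r2(|m+v|+|m-v|)-r|m|\ge(1-Ct^{-\gamma})\frac{|a|^2}{8t}.
\]
Because $\Psi\ge0$ and $\Psi(\rho_t)=0$, we conclude that $\Psi(\rho^a)\le\Psi(\rho^a)+\Psi(\rho^{-a})\le C/t$.

Each event $E_a=\{\ip g{\hat m_{\rho^a}}>r+C/t\}$ therefore implies $\Lambda_0<-t$. The estimate for $v^\perp$, with $m_{\rho^a}$ in place of $m$, gives $|\hat m_{\rho^a}-\hat m_{\rho^{a'}}|\ge c|a-a'|/t$. Hence $P(E_a\cap E_{a'})\le e^{-c|a-a'|^2}P(E_a)$.

Restrict $a$ to a lattice of mesh $\log^2t$. The dimension is of order $\log t$, so the number $n$ of points has $\log n\asymp\log^2t$. Bonferroni's inequality gives
\[
P(\Lambda_0<-t)\ge\tfrac n2P(E_0)>e^{-r^2/2+c\log^2t}
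\]
with an absolute constant $c$.

This strict inequality survives the addition of further modes of small enough total variance. So we may repeat the construction along a rapidly increasing sequence of $t$. The limit has $\sum\sqrt{\kappa_k}<\infty$, and thus continuous paths. By (\ref{fP}), Theorem \ref{left} is proved. \qed

\section{Exact asymptotics for $\lambda\to-\infty$}

We use the following consequences of (\ref{erv}) from \cite[Chapters 1 and 3]{BGT}. The convergence is locally uniform. The functions $a$ and $K$ vary regularly at zero, with indices $\alpha$ and $\min(\alpha,0)$. Finally, $K(\ell)/a(\ell)\to W(\infty)$, which is infinite for $\alpha\ge0$.

We study $e^{-\beta\Lambda_0}$ as $\beta\to\infty$. Choose integers $L$ with $\beta L^{-2}a(1/L)\to1$, and let $N=\beta L^2$. On the circle $[-L/2,L/2)$ put $\xi(y)=-\sqrt\beta L^{-1}q(y/L)$. Then
\[
-\beta\Lambda_0=X^*:=\max_\rho X(\rho),\qquad X(\rho)=\sqrt N\ip\xi\rho-NI(\rho).
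\]
Write the covariance of $\xi$ as $c_L-W_L$, with $c_L=\beta L^{-2}K(1/L)\to W(\infty)$. Then $W_L\to W$ locally uniformly off the origin. For some $\gamma<1$ and every $Y>0$,
\begin{equation}\label{WL}
|W_L(y)|\le C(|y|^{-\gamma}+|y|^3),\qquad\liminf_{L\to\infty}\inf_{|y|\ge2Y}W_L(y)\ge W(Y).
\end{equation}
The first bound comes from summing dyadic increments and using Potter's bounds for $a$. The second holds because $K(x)>K(x')$ when $2x\le x'$ and $x'$ is small, while $K<K(0+)$ elsewhere. For white noise take $c_L=W(\infty)=0$ and $W_L=-(1+o(1))\delta_0$. The point mass then replaces $|y|^{-\gamma}$ throughout.

Let $B_L(\nu_1,\nu_2)=\ip{\nu_1}{W_L*\nu_2}$. For $\nu$ of integral zero, put $[\nu]_L^2=-B_L(\nu,\nu)=E\ip\xi\nu^2$. The corresponding objects for $W$ on the line carry no subscript. Testing (\ref{WL}) on dilates of one compactly supported $\nu$ shows that the spectral measure $\mu_L$ of $\xi$ satisfies
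\begin{equation}\label{spec}
\int_{|k|\le1}k^2d\mu_L\le C,\qquad\mu_L(R\le|k|\le2R)\le CR\quad(R\ge1).
\end{equation}

Split $\xi=\xi_0+\zeta'$ at frequency one. Then $E\zeta(y)^2\le C$ and $E\ip{\zeta'}\nu^2\le C\|\nu\|_1\|\nu'\|_1$. The function $D(y)=\frac12E(\xi_0(y)-\xi_0(0))^2$ is at most $Cy^2$ and has a subadditive square root. Thus
\begin{equation}\label{norm}
[\nu]_L\le C\int\sqrt D\,|\nu|+C(\|\nu\|_1\|\nu'\|_1)^{1/2}.
\end{equation}
If $U$ is the covariance of $\zeta'$, then $W_L-D+U$ is constant. Testing on a fixed bump shows that this constant is bounded. Hence
\begin{equation}\label{coer}
\cE_L(\rho):=I(\rho)+\tfrac12B_L(\rho,\rho)\ge\tfrac12I(\rho)+\tfrac12\ip\rho{D*\rho}-C.
\end{equation}

\subsection*{The variational problem}

For a positive density $\rho$ on the line with distribution function $F$, let $h_\rho=\rho\circ F^{-1}$. This function on $(0,1)$ determines $\rho$ up to translation.

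\begin{lemma}\label{convex}
A minimizer $\rho$ of $\cE$ is positive, and for every positive density $\tilde\rho$,
\[
\cE(\tilde\rho)-\cE(\rho)\ge\frac14\int_0^1(h_{\tilde\rho}'-h_\rho')^2\ge\|h_{\tilde\rho}-h_\rho\|_\infty^2.
\]
\end{lemma}

\begin{proof}
Positivity follows from the Euler--Lagrange equation for $\sqrt\rho$. A change of variables gives
\[
\cE(\rho)=\frac14\int_0^1h'^2+\iint_{0<u<v<1}W\Bigl(\int_u^v\frac1h\Bigr)du\,dv,\qquad h=h_\rho.
\]
For $\alpha=-1$ the last term is $-\frac12\int h$. Conversely, every positive $h\in H_0^1(0,1)$ comes from a density with this energy, possibly supported on an interval.

The map $h\mapsto(\int_u^v1/h)^{-1}$ is concave, and $s\mapsto W(1/s)$ is convex and decreasing. So the last term is convex in $h$. Comparing $h_\rho$ with $h_\rho+\theta(h_{\tilde\rho}-h_\rho)$ as $\theta\downarrow0$ proves the claim.
\end{proof}

Let $\rho_*=\psi_*^2$ minimize $\cE_L$, with minimum $\mathfrak e_L$. Then $-\psi_*''+V_L\psi_*=0$, where
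\[
V_L=W_L*\rho_*-\lambda_L,\qquad\lambda_L=2\mathfrak e_L-I(\rho_*).
\]
Put $Q(u)=\int u'^2+V_Lu^2$ and $\|u\|_*^2=\int u'^2+(1+D)u^2$.

\begin{lemma}\label{compact}
$\cE$ has an even minimizer $\rho_\infty=\psi_\infty^2$, unique up to translation. If $\cE_L(\rho_L)-\mathfrak e_L\to0$, then suitable translates of $\sqrt{\rho_L}$ converge to $\psi_\infty$ in $L^2$. So centered, $\psi_*$ and its first two derivatives converge uniformly and are bounded by $Ce^{-c|y|}$. Moreover $Q(u)\asymp\|u\|_*^2$ for $u\perp\psi_*$, uniformly in large $L$.
\end{lemma}

\begin{proof}
Compactly supported trial functions and dilation give $\limsup\mathfrak e_L\le\inf\cE<W(\infty)/2$. Take a partition of unity $\sum\chi_i^2=1$ at a large scale $Y$, and write $\chi_i^2\rho_L=m_i\rho_i$ with $\rho_i$ densities. The IMS localization formula gives
\[
\cE_L(\rho_L)+CY^{-2}\ge\sum_{i,j}m_im_j\,\tfrac12\bigl(I(\rho_i)+I(\rho_j)+B_L(\rho_i,\rho_j)\bigr).
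\]
Each coefficient of $m_im_j$ is at least $\mathfrak e_L$, because $[\rho_i-\rho_j]_L^2\ge0$. By (\ref{WL}) it is at least $\mathfrak e_L+c$ when the supports are $2Y$ apart. Such pairs thus have total weight at most $CY^{-2}+o(1)$. This is tightness up to translation.

By (\ref{coer}), $\sqrt{\rho_L}$ is bounded in $H^1$. Subsequences therefore converge in $L^2$ and uniformly. By (\ref{WL}) and Fatou's lemma the limits minimize $\cE$, and Lemma \ref{convex} gives uniqueness.

Since $\limsup\lambda_L<W(\infty)$, the convergence of $\rho_*$ and (\ref{WL}) give $V_L\ge c$ outside a fixed interval. So $\psi_*$ decays exponentially. Then $|V_L|\le C(1+|y|^3)$, and the equation gives decay of the derivatives. It also gives their convergence, and locally uniform convergence of $V_L$.

In particular $|\hat\rho_*(k)|\le Ck^{-2}$, so $U*\rho_*$ is bounded. Thus $V_L=D*\rho_*+O(1)$ and $V_L+C\asymp1+D$. It remains to exclude unit vectors $u_L\perp\psi_*$ with $Q(u_L)\to0$. They cannot converge locally to zero, as $V_L\ge c$ far out. A nonzero limit would be a ground state orthogonal to $\psi_\infty$, which is impossible.
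\end{proof}

Let $Q_\infty$ be the limiting form. Suppose $u_L\perp\psi_*$ and $Q(u_L)$ is bounded. By Fatou's lemma and (\ref{norm}), along a subsequence $u_L$ converges locally to some $u\perp\psi_\infty$ with
\begin{equation}\label{lsc}
Q_\infty(u)\le\liminf Q(u_L),\qquad[\psi_*u_L]_L\to[\psi_\infty u].
\end{equation}
For any density write $\sqrt\rho=(1-\|u\|_2^2)^{1/2}\psi_*+u$ with $u\perp\psi_*$. Then $Q(\sqrt\rho)=Q(u)$, and
\begin{gather}
\rho-\rho_*=2(1-\|u\|_2^2)^{1/2}\psi_*u+\nu_u,\qquad\nu_u=u^2-\|u\|_2^2\rho_*,\label{split}\\
\Delta(\rho):=\cE_L(\rho)-\mathfrak e_L=Q(u)-\tfrac12[\rho-\rho_*]_L^2.\label{Delta}
\end{gather}

\begin{lemma}\label{stable}
For $u\perp\psi_\infty$ we have $2[\psi_\infty u]^2\le Q_\infty(u)$, with equality exactly for multiples of $\psi_\infty'$. For large $L$, every density has a translate with $\Delta(\rho)\ge cQ(\sqrt\rho)$.
\end{lemma}

\begin{proof}
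Perturb $\psi_\infty$ in a smooth compactly supported direction $u$. The distribution function varies by $\dot F(y)=2\int_{-\infty}^y\psi_\infty u$. The function $h$ varies, at the point $F(y)$, by $\rho_\infty(\dot F/\rho_\infty)'(y)$. Lemma \ref{convex} and the analogue of (\ref{Delta}) give
\[
Q_\infty(u)-2[\psi_\infty u]^2\ge|\rho_\infty(\dot F/\rho_\infty)'(y)|^2\quad\text{for all }y.
\]
This extends by density to the form domain. If the left side vanishes, then $\dot F$ is a multiple of $\rho_\infty$, so $u$ is a multiple of $\psi_\infty'$. The converse is translation invariance.

By (\ref{lsc}), it follows that $2[\psi_*u]_L^2\le(1-c)Q(u)$ for $u\perp\psi_*,\psi_*'$ and large $L$. Suppose $\Delta(\rho)$ is small, and choose the translate of $\sqrt\rho$ closest to $\psi_*$ in $L^2$. Then $u\perp\psi_*'$, and $\|u\|_2$ is small by Lemma \ref{compact}. By (\ref{norm}), $[\nu_u]_L\le C\|u\|_2Q(u)^{1/2}$. So (\ref{split}) and (\ref{Delta}) give the claim.

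If instead $\Delta(\rho)\ge c$, translate so that $\int D\rho\le\ip\rho{D*\rho}$. Then (\ref{coer}) gives $Q(\sqrt\rho)\le C(1+\Delta)\le C'\Delta$.
\end{proof}

\subsection*{The fluctuations}

Define
\[
\Theta=\sup_{u\perp\psi_*}\frac{\ip\xi{\psi_*u}^2}{Q(u)},\qquad g_1=\frac{\ip\xi{\rho_*'}}{[\rho_*']_L},\qquad\eta=\frac{\ip\xi{\rho_*}}{(c_L-B_L(\rho_*,\rho_*))^{1/2}}.
\]
On the line, let $\xi_\infty$ be the Gaussian field with covariance $-B$, indexed by functions of integral zero. Define $\Theta_\infty$ and $g_{1,\infty}$ from it in the same way. Let $\eta_\infty$ be a jointly Gaussian standard normal variable with
\[
E\,\eta_\infty\ip{\xi_\infty}\nu=-\frac{B(\rho_\infty,\nu)}{(W(\infty)-B(\rho_\infty,\rho_\infty))^{1/2}}.
\]
This covariance is zero for $\alpha\ge0$.

\begin{lemma}\label{noise}
$E\Theta$ is bounded, and $(\Theta,g_1,\eta)$ converges in law to $(\Theta_\infty,g_{1,\infty},\eta_\infty)$. For $u\perp\psi_*$ with $\|u\|_2\le1$ we have $|\ip\xi{\nu_u}|\le MQ(u)^{3/4}$, where $EM^4=o(N)$.
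\end{lemma}

\begin{proof}
On functions of integral zero we may replace $\xi$ by $\xi^\circ=\xi-\xi_0(0)$. By (\ref{spec}) and exponential decay, $(1+y^2)\psi_*\xi^\circ$ is bounded in mean square in $H^{-3/4}$. This bounds $E\Theta$. It also shows that $\psi_*\xi^\circ$, moved to the line by a cutoff at exponentially small cost, is tight in $H^{-1}$.

Along a subsequence we may assume almost sure convergence, jointly with $\eta$. The covariances identify the limit. The supremum $\Theta$ then converges: (\ref{lsc}) gives the upper bound, and compactly supported $u$, projected off $\psi_*$, give the lower bound.

Let $M_0$ be the largest of the $2L$ variables $\sup_{[j,j+1]}|\xi_0-\xi_0(0)|/\sqrt{1+D}$ and $\|\zeta\|_{L^2[j,j+1]}$. These are Gaussian seminorms with bounded means, so $EM_0^4\le CL=o(N)$. Summing over unit intervals with Sobolev's inequality gives
\[
|\ip{\xi^\circ}{u^2}|\le CM_0\|u\|_2^{1/2}\|u\|_*^{3/2}.
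\]
Apply this to $u$ and to $\psi_*$.
\end{proof}

Given $\eta_\infty=0$, twice the variance of $\ip{\xi_\infty}{\psi_\infty u}$ is
\[
2[\psi_\infty u]^2-\frac{2B(\rho_\infty,\psi_\infty u)^2}{W(\infty)-B(\rho_\infty,\rho_\infty)}.
\]
Let $\tau_1\ge\tau_2\ge\cdots$ be the eigenvalues of this form relative to $Q_\infty$ on $\psi_\infty^\perp$. They are summable because $E\Theta_\infty<\infty$. By parity and Lemma \ref{stable}, $\tau_1=1$ with eigenvector $\psi_\infty'$, and $\tau_2<1$. The same holds without the conditioning. Define
\begin{equation}\label{det}
\cD_\alpha=\prod_{j\ge2}(1-\tau_j).
\end{equation}
Put $\Theta'=\Theta_\infty-g_{1,\infty}^2/2$. Diagonalizing shows that $Ee^{\Theta'}<\infty$ and $E[e^{\Theta'}|\eta_\infty=0]=\cD_\alpha^{-1/2}$.

\subsection*{Proof of Theorem \ref{exact}}

{\em Step 1: matching $\beta$ with $t$.} On the unit circle, let
\[
\cP(\beta)=\max_\rho\bigl\{\tfrac12\beta^2|\rho|_K^2-\beta I(\rho)\bigr\}=\log Ee^{X(\rho_*)}.
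\]
The maximizer $\rho^\beta$ is $\rho_*$ scaled back. By Lemma \ref{stable} it is unique up to rotation. So $s=|\rho^\beta|_K$ and $t=\cP'(\beta)=\beta s^2-I(\rho^\beta)$ are continuous for large $\beta$. We have
\[
\beta s^2=L^2(c_L-B_L(\rho_*,\rho_*)),\qquad t=L^2(c_L-\lambda_L)\asymp\beta s^2.
\]
Hence $t$ and $\beta s$ vary regularly in $\beta$ with positive indices, and every large $t$ occurs. For any $\rho$,
\[
\frac{(t+I(\rho))^2}{2|\rho|_K^2}\ge\beta(t+I(\rho))-\tfrac12\beta^2|\rho|_K^2\ge\beta t-\cP,
\]
with equality throughout exactly for rotations of $\rho^\beta$. Therefore
\[
\rho_t=\rho^\beta,\qquad r=\beta s,\qquad r'=1/s,\qquad r^2/2=\beta t-\cP.
\]
Since $G\sim r$ and $G$ is concave, the monotone density theorem gives $sG'(t')\to1$ whenever $t'/t\to1$.

\bigskip
\noindent{\em Step 2: removing rotations.} Let $\rho_a=\rho_*(\cdot-a)$ and
\[
\cR=e^{X^*}\Big/\Bigl(\sqrt N\int e^{X(\rho_a)}da\Bigr).
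\]
Let $E_*$ be expectation with weight $e^{X(\rho_*)-\cP}$. For rotation invariant $F\ge0$, stationarity gives
\begin{equation}\label{tilt}
E[e^{X^*}F]=L\sqrt Ne^{\cP}E_*[\cR F].
\end{equation}
By the Cameron--Martin formula, passing to $E_*$ replaces $X(\rho)$ by
\[
\beta t+r\eta+Y(\rho),\qquad Y(\rho)=\sqrt N\ip\xi{\rho-\rho_*}-NQ(\sqrt\rho).
\]
By (\ref{split}) and Lemma \ref{noise},
\begin{equation}\label{Y}
\sqrt N|\ip\xi{\rho-\rho_*}|\le2(\Theta NQ)^{1/2}+MN^{-1/4}(NQ)^{3/4}.
\end{equation}
So $\max Y\le\Theta+o(1)$ in probability. For the reverse bound, take $u$ in the direction attaining $\Theta$, with $NQ(u)=\Theta$.

Put $n=[\rho_\infty']$, which is positive since $n^2=2Q_\infty(\psi_\infty')$. For fixed $b$, (\ref{norm}) and (\ref{Delta}) give $Y(\rho_{b/\sqrt N})=-bng_1-b^2n^2/2+o(1)$ in probability. We may integrate in $b$, by (\ref{Y}) and the bound $Q(\sqrt{\rho_a})\ge c\min(a^2,1)$. Thus, under $E_*$,
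\begin{equation}\label{law}
\Bigl(\cR,\frac{-\Lambda_0-t}s\Bigr)\Longrightarrow\Bigl(\frac n{\sqrt{2\pi}}e^{\Theta'},\eta_\infty\Bigr).
\end{equation}

\bigskip
\noindent{\em Step 3: uniform integrability.} A shift by $|a|\le N^{-1/2}$ changes $Q(\sqrt\rho)$ to at most $C(Q(\sqrt\rho)+1/N)$. By Lemma \ref{stable}, for small $c_1$ the translates of
\[
\mathcal C=\{\rho:N\Delta(\rho)\ge c_1NQ(\sqrt\rho)-1\}
\]
by $\lceil L\sqrt N\rceil$ consecutive multiples of $N^{-1/2}$ cover all densities.

Let $\bar\rho$ and $\bar X$ be the averages of $\rho_a$ and $X(\rho_a)$ over $0\le a\le N^{-1/2}$. Jensen's inequality gives $\cR\le e^{X^*-\bar X}$, and likewise for each translate. Taking $F=\cR^\ep$ in (\ref{tilt}), we obtain
\[
E_*\cR^{1+\ep}\le2e^{-\cP}E\exp\sup_{\mathcal C}\{(1+\ep)X(\rho)-\ep\bar X\}.
\]
The mean plus half the variance of the expression in braces is
\[
\cP-(1+\ep)N\Delta(\rho)+\tfrac12\ep(1+\ep)N[\rho-\bar\rho]_L^2+O(1).
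\]
Here $[\rho-\rho_*]_L^2\le2Q$ by (\ref{Delta}), and $[\bar\rho-\rho_*]_L^2\le C/N$. For a small fixed $\ep$, the display is thus at most $\cP+C-c_1NQ/2$ on $\mathcal C$.

The random part of the braces is $(1+\ep)\sqrt N\ip\xi{\rho-\rho_*}$ plus a centered variable that does not depend on $\rho$. So (\ref{vitale}) and (\ref{Y}) give
\[
\log E_*\cR^{1+\ep}\le C(1+E\Theta+EM^4/N)\le C.
\]

\bigskip
\noindent{\em Step 4: the density.} By (\ref{tilt}), (\ref{law}) and Step 3, the measures with densities
\[
\pi_\beta(x)=\frac{s\,e^{\beta(t+sx)}f(-t-sx)}{L\sqrt Ne^{\cP}}
\]
converge weakly to $\frac n{\sqrt{2\pi}}E[e^{\Theta'};\eta_\infty\in dx]$. The limit is a multiple of a Gaussian law, with density $n/(2\pi\sqrt{\cD_\alpha})$ at zero.

Let $\Gamma(x)=G(t+sx)$. By Step 1, and since $s=o(t)$, we have $\Gamma'\to1$ locally uniformly. By (\ref{dens}), $\pi_\beta=\Gamma'e^\theta$, where $\theta+\Gamma^2/2$ is affine. On bounded intervals $\theta''=-\Gamma'^2-\Gamma\Gamma''\ge-2$ as distributions. So $e^{\theta+x^2}$ is convex there. Weak convergence of convex functions implies pointwise convergence. Evaluating at $x=0$ gives
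\[
f(-t)\sim\frac{nL\sqrt N}{2\pi s\sqrt{\cD_\alpha}}\,e^{-r^2/2}.
\]
Since $nL\sqrt N\sim\beta|\rho_t'|_K$ and $\beta=r/s$, this is (\ref{main}). \qed

\subsection*{The constants}

The last display gives Remarks 1 and 2, with $C_\alpha=n/(2\pi\sqrt{\cD_\alpha})$. For $\alpha\ge0$ use $s^2\sim K(1/L)$ and $t\sim\beta s^2$. For $\alpha<0$, both $t$ and $\beta s^2$ are asymptotic to multiples of $L^2$. When $\alpha=2$, the form $[\nu]^2=(\int y\nu)^2$ has rank one, so $n=\cD_2=1$.

For white noise on the line, $I=\frac14\int h'^2$ and $\|\rho\|_2^2=\int h$. The optimal $h$ is therefore a parabola, which means $\rho=\frac k2\sech^2(kx)$. For this density,
\[
I=k^2/3,\qquad\|\rho\|_2^2=k/3,\qquad\|\rho'\|_2^2=4k^3/15.
\]
The best choice in (\ref{r}) is $k=\sqrt t$. By exponential decay, passing to the circle gives $r^2/2=\frac83t^{3/2}+o(1)$.

The form defining $\tau_j$ is $2\min_c\int\rho_\infty(u-c\psi_\infty)^2$. Its eigenvalue problem rescales to $-u''+u=(2+4/\tau)\sech^2(y)\,u$. The P\"oschl--Teller spectrum gives $2+4/\tau_j=(j+1)(j+2)$. Hence
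\[
\cD_{-1}=\prod_{j\ge2}\frac{(j-1)(j+4)}{j(j+3)}=\frac15,
\]
and (\ref{wn}) follows.

\begin{thebibliography}{99}

\bibitem{BGT} {\sc Bingham, N. H., Goldie, C. M. and Teugels, J. L.} (1987) {\it Regular Variation.} Cambridge University Press.

\bibitem{BG} {\sc Bobkov, S. G. and G\"otze, F.} (1999) Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. {\it J. Funct. Anal.} {\bf 163}, 1--28.

\bibitem{CM} {\sc Cambronero, S. and McKean, H. P.} (1999) The ground state eigenvalue of Hill's equation with white noise potential. {\it Comm. Pure Appl. Math.} {\bf 52}, 1277--1294.

\bibitem{CRR} {\sc Cambronero, S., Rider, B. and Ram\'{\i}rez, J.} (2006) On the shape of the ground state eigenvalue density of a random Hill's equation. {\it Comm. Pure Appl. Math.} {\bf 59}, 935--976.

\bibitem{CS} {\sc Choquard, Ph. and Stubbe, J.} (2007) The one-dimensional Schr\"odinger--Newton equations. {\it arXiv:0707.0346.}

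\bibitem{DYY} {\sc Delgadino, M. G., Yan, X. and Yao, Y.} (2022) Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations. {\it Comm. Pure Appl. Math.} {\bf 75}, 3--59.

\bibitem{DY} {\sc Dieker, A. B. and Yakir, B.} (2014) On asymptotic constants in the theory of extremes for Gaussian processes. {\it Bernoulli} {\bf 20}, 1600--1619.

\bibitem{Eh} {\sc Ehrhard, A.} (1983) Sym\'etrisation dans l'espace de Gauss. {\it Math. Scand.} {\bf 53}, 281--301.

\bibitem{El} {\sc Eldan, R.} (2020) Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. {\it Probab. Theory Relat. Fields} {\bf 176}, 737--755.

\bibitem{FLZ} {\sc Fan, S., Li, G.-D. and Zhang, J.} (2026) Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation. {\it arXiv:2611.02980.}

\bibitem{HL} {\sc Hsu, Y.-S. and Labb\'e, C.} (2023) Asymptotic of the smallest eigenvalues of the continuous Anderson Hamiltonian in $d\le3$. {\it Stoch. PDE: Anal. Comput.} {\bf 11}, 1089--1122.

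\bibitem{KKY} {\sc Kim, K., Kim, U. and Yi, J.} (2026) Limit theorems for the one-dimensional parabolic Anderson model with white noise potential. {\it arXiv:2609.19971.}

\bibitem{LGP} {\sc Lifshits, I. M., Gredeskul, S. A. and Pastur, L. A.} (1988) {\it Introduction to the Theory of Disordered Systems.} Wiley, New York.

\bibitem{Ma} {\sc Matsuda, T.} (2020) Integrated density of states of the Anderson Hamiltonian with two-dimensional white noise, Appendix A. {\it arXiv:2011.09180.}

\bibitem{P} {\sc Pastur, L. A.} (1972) The distribution of eigenvalues of the Schr\"odinger equation with a random potential. {\it Functional Anal. Appl.} {\bf 6}, 163--165.

\bibitem{RR} {\sc Ram\'{\i}rez, J. A. and Rider, B.} (2006) Shape of the ground state energy density of Hill's equation with nice Gaussian potential. {\it arXiv:math/0611555.}

\bibitem{V} {\sc Vitale, R. A.} (1996) The Wills functional and Gaussian processes. {\it Ann. Probab.} {\bf 24}, 2172--2178.

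\bibitem{XR} {\sc Xu, A. and Raginsky, M.} (2017) Information-theoretic analysis of generalization capability of learning algorithms. {\it Adv. Neural Inf. Process. Syst.} {\bf 30}.

\end{thebibliography}
\end{document}
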